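\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,paralist}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathbf i}
\newcommand{\onabla}{\overline{\nabla}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Tangent ray foliations for arbitrary hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $v$ be a unit vector field on a compact connected embedded hypersurface $N$ of a space form or a Hadamard manifold. We prove that the geodesic rays with initial velocities $v$ (and $-v$) foliate the exterior of $N$ if and only if they have no focal points. In a space form this is an explicit eigenvalue condition at each point of $N$. Godoy, Harrison and Salvai obtained it for umbilic hypersurfaces; we assume nothing about the curvature or topology of $N$, not even convexity. For noncompact $N$ the statement is false in general. We find the exact additional conditions, and we determine the quadratically convex hypersurfaces of space forms for which none is needed. As applications, we construct symplectic outer billiards in complex hyperbolic spaces of all dimensions, and we show that the contact structures defined by bifoliating vector fields in $S^4$ are tight.
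\end{abstract}

\section{Motivation}

Consider a compact domain $K\subset\C^m$ whose boundary is a smooth radial graph over the unit sphere, invariant under multiplication by unit complex numbers. Each complex line through the origin cuts $K$ in a round disc. The counterclockwise rays tangent to these discs foliate $\C^m\setminus K$, and so do the clockwise ones. For $m\geq2$ the domain can be far from convex, which suggests asking the following in full generality.

\begin{question}\label{q:main}
Let $N$ be a hypersurface of arbitrary shape. For which unit vector fields $v$ on $N$ do the tangent rays in the directions $v$ and $-v$ give two foliations of the exterior of $N$?
\end{question}

Two such foliations are what is needed to play \emph{outer billiards}: a point travels along its ray to the point of tangency, and then continues for the same distance. The planar system became well known through Moser \cite{Moser}. Tabachnikov \cite{Tab} extended it to compact quadratically convex hypersurfaces of $\C^m$, using the characteristic direction of the symplectic form. Godoy and Salvai \cite{GS} did the same in the complex hyperbolic plane. For general submanifolds of $\C^m$, the characteristic construction yields only a partially defined, multivalued correspondence, studied by Albers, Chavez Caliz and Tabachnikov \cite{ACT}.

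Arbitrary vector fields were considered by Godoy, Harrison and Salvai \cite{GHS}. They answered Question \ref{q:main} when $N$ is a complete umbilic, not totally geodesic hypersurface of the space form $M_\kappa$ of curvature $\kappa$. The condition is that every real eigenvalue $\lambda$ of $\nabla v|_{v^\perp}$ satisfies $\lambda^2+\kappa\leq0$. Thus a global property turns out to be equivalent to an infinitesimal one.

The proof in \cite{GHS} uses the symmetry of $N$, which makes all the rays reach the same parallel hypersurface at the same time. The proof in \cite{GS} uses convexity to keep the rays outside $N$. For a general hypersurface it is not even clear that a ray cannot return and cross $N$. We show that for compact $N$ the infinitesimal condition alone rules this out.

\section{Statement of results}

Throughout, $M$ is a Riemannian manifold of dimension $n+1\geq2$ of one of two types:
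\begin{compactenum}[(I)]
\item $M$ is complete, simply connected and has no conjugate points. This includes all Hadamard manifolds, in particular $M_\kappa$ for $\kappa\leq0$. We set $T=\infty$.
\item $M=M_\kappa$ is a round sphere, $\kappa>0$. We set $T=\pi/\sqrt\kappa$.
\end{compactenum}
A \textbf{hypersurface} $N$ is smooth, connected, without boundary, and embedded as a closed subset of $M$. Since $M$ is simply connected, $M\setminus N$ has two components, the \textbf{sides} of $N$. We write $\onabla$ and $\nabla$ for the connections of $M$ and $N$, and $h$ for the second fundamental form with respect to a unit normal $\nu$.

In type (I), the \textbf{exterior} of a compact $N$ is its unbounded side; if $N$ is noncompact, either side may serve as exterior. In type (II), suppose that the closure $K$ of one side is disjoint from its antipodal image $-K$. (This cannot hold for both sides, since $-N$ would miss both closures.) The exterior is then $M\setminus(K\cup-K)$. Otherwise $N$ has no exterior.

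Let $v$ be a smooth unit vector field tangent to $N$, and let $\gamma_u$ be the geodesic of $M$ with initial velocity $u$. Put
\[
F(p,t)=\gamma_{v(p)}(t),\qquad F_+=F|_{N\times(0,T)},\qquad F_-=F|_{N\times(-T,0)}.
\]

\begin{definition}\label{def}
The field $v$ \textbf{forward foliates} an exterior $U$ if $F_+$ is a diffeomorphism onto $U$. It \textbf{bifoliates} $U$ if both $F_+$ and $F_-$ are diffeomorphisms onto $U$.
\end{definition}

A bifoliating field defines the \textbf{outer billiard map} $B(F(p,-t))=F(p,t)$, $0<t<T$, which is a diffeomorphism of $U$.

\begin{remark}
In \cite{GHS} one asks only that the rays be the leaves of a smooth foliation. By Lemma \ref{lem:def}, the two definitions agree when $\onabla_vv$ has no zeros, as is the case on the hypersurfaces of \cite{GHS}. In general, the weaker definition does not make $B$ differentiable (Example \ref{ex:def}).
\end{remark}

For $x\in T_pN$, let $J_x$ be the Jacobi field along $\gamma_{v(p)}$ with $J_x(0)=x$ and $J_x'(0)=\onabla_xv$. A number $t$ with $0<|t|<T$ is a \textbf{focal time} at $p$ if $J_x(t)$ is a multiple of $\gamma_{v(p)}'(t)$ for some $x\neq0$. A real number $\lambda$ is an \textbf{eigenvalue of $v$} at $p$ if
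\begin{equation}\label{eq:eig}
\onabla_xv-\lambda x\in\R v(p)\quad\text{for some nonzero }x\in T_pN.
\end{equation}
Both notions depend only on $T_pN$ and the $1$-jet of $v$ at $p$.

The normal component of \eqref{eq:eig} says that $x$ lies in
\[
W_p=\{x\in T_pN\mid h(x,v)=0\}.
\]
If $h(v,v)\neq0$, then $T_pN=\R v\oplus W_p$, and the eigenvalues of $v$ are the real eigenvalues of
\begin{equation}\label{eq:A}
A\colon W_p\to W_p,\qquad Ax=\text{the $W_p$-component of }\nabla_xv.
\end{equation}
For the umbilic hypersurfaces of \cite{GHS}, $W=v^\perp$ and $A=\nabla v|_{v^\perp}$.

Our main result answers Question \ref{q:main} for every compact hypersurface.

\begin{theorem}\label{thm:main}
Let $v$ be a smooth unit vector field on a compact hypersurface $N$ of $M$. The following are equivalent:
\begin{compactenum}[(a)]
\item $N$ has an exterior, and $v$ bifoliates it.
\item $v$ has no focal times.
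\end{compactenum}
If $M=M_\kappa$, they are also equivalent to:
\begin{compactenum}[(a)]
\item[(c)] At every point of $N$, every eigenvalue $\lambda$ of $v$ satisfies $\lambda^2+\kappa\leq0$.
\end{compactenum}
Likewise, $v$ forward foliates the exterior if and only if it has no positive focal times. For $\kappa\leq0$ this means that all eigenvalues satisfy $\lambda\geq-\sqrt{-\kappa}$. For $\kappa>0$ it is equivalent to (a).
\end{theorem}

The theorem fails for immersed hypersurfaces, even for $3$-spheres in $\R^4$ (Example \ref{ex:imm}). The topology of $N$, about which we assumed nothing, is now a consequence.

\begin{corollary}\label{cor:top}
If a compact hypersurface $N$ carries a unit vector field without positive focal times, then $n$ is odd and $N$ is a homology sphere bounding a contractible domain. If $M$ is a Hadamard manifold, $N$ is diffeomorphic to $S^n$.
\end{corollary}

For noncompact $N$ the behavior at infinity matters. We say that the rays of $v$ \textbf{escape} if, for each compact $C\subset M$, the set of $p\in N$ such that $\gamma_{v(p)}([0,\infty))$ meets $C$ is bounded.

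\begin{theorem}\label{thm:noncompact}
Let $v$ be a smooth unit vector field on any hypersurface $N$ of a manifold of type (I).
\begin{compactenum}[(a)]
\item $v$ forward foliates a side of $N$ if and only if it has no positive focal times and its rays escape.
\item $v$ bifoliates a side of $N$ if and only if
\begin{compactenum}[(i)]
\item $v$ has no focal times,
\item the rays of $v$ and of $-v$ escape, and
\item for some $p\in N$, the points $F(p,t)$ with $t\neq0$ small all lie in the same side of $N$.
\end{compactenum}
\end{compactenum}
\end{theorem}

Condition (iii) holds as soon as $h(v,v)\neq0$ at one point. Neither (ii) nor (iii) follows from the other two conditions, and without (ii) the rays can even cross each other (Examples \ref{ex:exp} and \ref{ex:cubic}).

We next identify the convex hypersurfaces for which the infinitesimal condition suffices. Suppose that the closure $K$ of a side of $N$ is convex. In a Hadamard manifold, an \textbf{asymptote} of $K$ is a geodesic ray which stays within bounded distance of $K$ and misses $\inte K$; compare \cite{GK}. Compact sets have none. We call $N$ \textbf{quadratically convex} if $K$ is convex and $h$ is definite. In type (II) we also require that $K$ lie in an open hemisphere.

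\begin{theorem}\label{thm:convex}
Let $N=\partial K$ with $K$ convex.
\begin{compactenum}[(a)]
\item If $M$ is a Hadamard manifold and $K$ has no asymptotes, then a unit vector field on $N$ bifoliates $M\setminus K$ if and only if it has no focal times. In $M_\kappa$, this is condition (c) of Theorem \ref{thm:main}.
\item If $M=M_\kappa$ with $\kappa\leq0$, $N$ is quadratically convex and $K$ has an asymptote, then some unit vector field on $N$ has no focal times and is not bifoliating.
\item A quadratically convex hypersurface of $M_\kappa$ without asymptotes carries a bifoliating vector field, unless it is compact and $n$ is even.
\end{compactenum}
\end{theorem}

The convex sets bounded by horospheres and equidistant hypersurfaces have no asymptotes (Section \ref{sec:convex}). So Theorems \ref{thm:main} and \ref{thm:convex}(a) contain the criterion of \cite{GHS}.

We give two applications. The first is the theorem of Godoy and Salvai \cite{GS} when $m=2$ and $N$ is compact.

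\begin{theorem}\label{thm:CH}
Let $N=\partial K$ be a quadratically convex hypersurface without asymptotes in the complex hyperbolic space $\C H^m$, $m\geq1$, with complex structure $\ii$. Then $v=\ii\nu$ bifoliates $\C H^m\setminus K$, and the outer billiard map preserves the K\"ahler form.
\end{theorem}

Gluck \cite{Gluck} showed that the planes orthogonal to a great circle fibration of $S^3$ form a tight contact structure. In \cite{GHS}, the planes orthogonal to a bifoliating field on a round sphere $N\subset S^4$ are shown to form a contact structure, and its tightness is left open. We settle this, and $N$ need not be round.

\begin{theorem}\label{thm:tight}
Let $v$ be a bifoliating vector field on a quadratically convex hypersurface $N\subset S^4$. Then $W$ is a tight contact structure on $N$. In particular, if $N$ is a round sphere, then $v^\perp$ is tight.
\end{theorem}

\section{Preliminaries on Jacobi fields}

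The field $J_x$ is the variation field of the geodesics $\gamma_{v(q)}$ as $q$ moves in the direction $x$. Therefore
\begin{equation}\label{eq:dF}
dF_{(p,t)}(x,s)=J_x(t)+s\,\gamma_{v(p)}'(t),
\end{equation}
and, for $0<|t|<T$, the map $dF_{(p,t)}$ is singular exactly when $t$ is a focal time at $p$.

Let $s_\kappa$ be the solution of $f''+\kappa f=0$ with $f(0)=0$ and $f'(0)=1$. Put $c_\kappa=s_\kappa'$ and $\cot_\kappa=c_\kappa/s_\kappa$.

\begin{lemma}\label{lem:eig}
In $M_\kappa$, for $0<|t|<T$, the vector $J_x(t)$ is a multiple of $\gamma_{v(p)}'(t)$ if and only if \eqref{eq:eig} holds for $x$ with $\lambda=-\cot_\kappa t$. Consequently, $v$ has no focal times if and only if all its eigenvalues satisfy $\lambda^2+\kappa\leq0$.
\end{lemma}

\begin{proof}
Write $x=av+u$ with $u\perp v$. Since $\onabla_xv\perp v$, parallel transport along $\gamma_{v(p)}$ identifies $J_x(t)$ with
\[
av+c_\kappa(t)u+s_\kappa(t)\onabla_xv.
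\]
This is a multiple of $v$ exactly when $\onabla_xv=-\cot_\kappa(t)u$, that is, when $\onabla_xv+\cot_\kappa(t)x\in\R v$. For $\kappa\leq0$, the odd function $-\cot_\kappa$ maps $(0,T)$ onto $(-\infty,-\sqrt{-\kappa})$. For $\kappa>0$, it maps $(0,T)$ onto $\R$.
\end{proof}

The next lemma compares Definition \ref{def} with that of \cite{GHS}. Its Jacobi field argument is taken from that paper.

\begin{lemma}\label{lem:def}
The field $v$ forward foliates an exterior $U$ if and only if the rays $\gamma_{v(p)}((0,T))$ are the leaves of a smooth foliation of $U$ and $\onabla_vv$ has no zeros.
\end{lemma}

\begin{proof}
If $\onabla_vv=0$ at $p$, then $J_{v(p)}=\gamma_{v(p)}'$ and every time is focal. This gives the ``only if'' part.

Conversely, a ray determines its initial point; in type (II) this uses $N\cap-N=\emptyset$. So $F_+$ is a bijection onto $U$. Suppose that $dF_{(p,t)}(x,s)=0$ with $0<t<T$. Near $F(p,t)$ there is a smooth unit field $V$ tangent to the foliation such that $V\circ F=\partial F/\partial t$ near $(p,t)$. The Jacobi field $J=J_x+s\gamma_{v(p)}'$ satisfies $J(t)=0$ and $J'(t)=\onabla_{J(t)}V=0$, so it vanishes identically. Hence $x=-sv(p)$ and $\onabla_xv=0$, which forces $s=0$ and $x=0$.
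\end{proof}

\section{Bifoliations and the proofs of Theorems \ref{thm:main} and \ref{thm:noncompact}}

The plan is to glue the abstract union of the rays to one side of $N$, and to show that the resulting manifold covers $M$. This is in the spirit of the classical theorems which deduce injectivity from local injectivity together with injectivity on the boundary, such as \cite{MO}. The point needing care is the seam: $F$ is singular along all of $N\times\{0\}$, and it need not be a fold there, since $h(v,v)$ may vanish.

\begin{lemma}\label{lem:seam}
Suppose that $F_+$ is locally injective. Then there is a side $\Omega$ of $N$ with the following property. Each point $(p,0)$ has a neighborhood in $N\times[0,T)$ which $F$ maps homeomorphically onto a neighborhood of $p$ in $\overline\Omega$, the points with $t>0$ going into $\Omega$.
\end{lemma}

\begin{proof}
Choose coordinates $(y,z)\in\R^n\times\R$ near $p$ in which $N$ is $\{z=0\}$ and the sides are $\{z>0\}$ and $\{z<0\}$. Since $F(q,0)=q$, the map
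\[
(q,t)\mapsto\big(y(F(q,t)),\,t\big)
\]
has invertible differential at $(p,0)$. We use it to define coordinates $(\xi,t)\in D\times(-2\delta,2\delta)$ on $N\times\R$ near $(p,0)$, where $D\subset\R^n$ is an open ball. In these coordinates
\[
F(\xi,t)=(\xi,\psi(\xi,t)),\qquad \psi(\xi,0)=0.
\]
Each function $\psi(\xi,\cdot)$ is locally injective on $(0,2\delta)$, hence strictly monotone on $[0,\delta]$. So $\psi$ has no zeros on the connected set $D\times(0,\delta]$, and we may assume that it is positive there.

It follows that $F$ maps $D\times[0,\delta)$ bijectively onto $\{y\in D,\ 0\leq z<\psi(y,\delta)\}$. For open $D'\subset D$, the images of the boxes $D'\times(a,b)$ and $D'\times[0,b)$ are open in $\{z\geq0\}$, so this bijection is a homeomorphism. The side obtained in this way is a locally constant function of $p$, and $N$ is connected.
\end{proof}

\begin{proposition}\label{prop:glue}
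Suppose that $F_+$ is locally injective. Let $\Omega$ be as in Lemma \ref{lem:seam} and let $K=M\setminus\Omega$.
\begin{compactenum}[(a)]
\item In type (I), if the rays of $v$ escape, then $F_+$ is a homeomorphism onto $\Omega$.
\item In type (II), $K\cap-K=\emptyset$ and $F_+$ is a homeomorphism onto $M\setminus(K\cup-K)$.
\end{compactenum}
\end{proposition}

\begin{proof}
(a) Form the connected topological manifold
\[
Y=K\cup\big(N\times[0,\infty)\big)
\]
by identifying $p\in N=\partial K$ with $(p,0)$. Define $G\colon Y\to M$ to be the inclusion on $K$ and $F$ on $N\times[0,\infty)$. On $N\times(0,\infty)$, the map $G$ is a local homeomorphism by invariance of domain. It is also one along $N$, because by Lemma \ref{lem:seam} the two halves of a neighborhood of $p$ in $Y$ go homeomorphically to the two halves of a neighborhood of $p$ in $M$.

Next, $G$ is proper. Indeed, $K$ is closed in $M$. If $F(p,t)$ lies in a given compact set, then $p$ lies in a compact subset of $N$, since the rays escape. As geodesics of $M$ are minimizing, $t=d(p,F(p,t))$ is bounded too.

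A proper local homeomorphism between connected manifolds is a covering map. Since $M$ is simply connected, $G$ is a homeomorphism. In particular, it takes $Y\setminus K=N\times(0,\infty)$ homeomorphically onto $M\setminus K=\Omega$.

(b) On the sphere,
\begin{equation}\label{eq:anti}
F(p,T-s)=-F(p,-s).
\end{equation}
Hence $F_-$ is locally injective as well. Lemma \ref{lem:seam}, applied to $-v$, gives a side $\Omega'$. Put $K'=M\setminus\Omega'$; we do not yet know that $K'=K$. From the disjoint union of $K$, $N\times[0,T]$ and $K'$, form a compact connected manifold $Y$ by attaching $\partial K$ to $N\times\{0\}$ and $\partial K'$ to $N\times\{T\}$. Define $G\colon Y\to M$ to be the inclusion on $K$, the map $F$ on $N\times[0,T]$, and the antipodal map on $K'$.

By Lemma \ref{lem:seam} and \eqref{eq:anti}, $G$ is a local homeomorphism along both seams, and so everywhere. As before it is a homeomorphism. Thus $M$ is the disjoint union of $K$, $-K'$ and the image of $F_+$.

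In particular $K\cap-K'=\emptyset$, and hence also $-K\cap K'=\emptyset$. Since $N\subset K\cap K'$, the set $-N$ misses both $K$ and $K'$. So $K$ and $K'$ cannot be the closures of opposite sides, and $K=K'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $v$ forward foliates, it has no positive focal times, by \eqref{eq:dF}. Conversely, if there are none, then $F_+$ is a local diffeomorphism. In type (I) the rays escape because $N$ is compact. By Proposition \ref{prop:glue}(a), $F_+$ is a diffeomorphism onto a side, which contains rays and is therefore the unbounded one. In type (II), Proposition \ref{prop:glue}(b) shows that $N$ has an exterior $U$ and that $F_+$ is a diffeomorphism onto it. Since $-U=U$, so is $F_-$, by \eqref{eq:anti}.

Applying this to $v$ and to $-v$ gives (a) $\Leftrightarrow$ (b). The assertions about eigenvalues follow from Lemma \ref{lem:eig} and its proof.
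\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:top}]
Let $K$ be the compact domain of Proposition \ref{prop:glue}. The description of $M\cong Y$ shows that $K$ is a retract of $M$: collapse each ray to its initial point and, in type (II), identify $K'$ with $K$. The inclusion $K\to M$ is null-homotopic, because $M$ is contractible in type (I) and $K$ misses a point of the sphere in type (II). So $K$ is contractible, and $N=\partial K$ is a homology sphere by Lefschetz duality. The field $v$ gives $\chi(N)=0$, so $n$ is odd.

In a Hadamard manifold, take a geodesic sphere $\Sigma$ with center $o$ enclosing $N$. The function $d(o,\cdot)^2$ is strictly convex and unbounded along each ray. So each ray crosses $\Sigma$ exactly once, transversally, and $F_+^{-1}$ followed by the projection to $N$ is a diffeomorphism $\Sigma\to N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noncompact}]
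(a) Sufficiency follows from \eqref{eq:dF} and Proposition \ref{prop:glue}(a). Conversely, let $F_+$ be a diffeomorphism onto a side $U$. Then there are no positive focal times. By Lemma \ref{lem:seam}, the bijection $F\colon N\times[0,\infty)\to\overline U$ is a local homeomorphism, hence a homeomorphism. As $\overline U$ is closed, this map is proper as a map into $M$, and the rays escape.

(b) By (a), conditions (i) and (ii) hold exactly when each of $F_+$ and $F_-$ is a diffeomorphism onto a side. Condition (iii) then says that these sides coincide.
\end{proof}

\section{Bifoliations and convex hypersurfaces}\label{sec:convex}

Let $K$ be convex with boundary $N$ in a Hadamard manifold. We use two facts. First, $d(\cdot,K)$ is convex along geodesics \cite[II.2.5]{BH}. Second, a geodesic tangent to $N$ misses $\inte K$. Indeed, the initial vectors of the segments from $p\in N$ to the points of $\inte K$ form an open subset of the closed inner half-space of $T_pM$, so none of them is tangent to $N$.

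\begin{proof}[Proof of Theorem \ref{thm:convex}]
(a) We first show that the rays of every unit field $v$ escape. Otherwise there are points $p_j\in N$ going to infinity and a convergent sequence of points $q_j$, with $q_j$ on $\gamma_{v(p_j)}$. After passing to a subsequence, the segments from $q_j$ to $p_j$ converge to a geodesic ray $c$. These segments miss $\inte K$, and on them $d(\cdot,K)\leq\sup_jd(q_j,K)$ by convexity. So $c$ is an asymptote, a contradiction.

If there are no focal times, Theorem \ref{thm:noncompact}(a) now shows that $F_+$ and $F_-$ are diffeomorphisms onto sides of $N$. Both sides are $M\setminus K$, since the rays miss $\inte K$. The converse follows from \eqref{eq:dF}, and the last assertion from Lemma \ref{lem:eig}.

\medskip

For (b) and (c) we use a common construction. Let $N\subset M_\kappa$, $\kappa\leq0$, be quadratically convex, and let $c$ be a geodesic ray within bounded distance of $K$. Choose Cartesian coordinates $(y_0,\dots,y_n)$ if $\kappa=0$, or upper half-space coordinates with $y_0>0$ if $\kappa<0$, in which $c$ is an upward vertical ray. Let $\pi=(y_1,\dots,y_n)$. This projection takes each nonvertical geodesic monotonically into a straight line.

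Any two upward rays stay at bounded distance. So $d(\cdot,K)$ is bounded and convex, hence nonincreasing, along each of them. Thus upward coordinate translations map $K$ into $K$, and therefore $\inte K$ into $\inte K$. The field $\partial/\partial y_0$ is nowhere tangent to $N$. Otherwise an upward ray would lie in $K\setminus\inte K=N$, contradicting the definiteness of $h$.

Hence $\pi|_N$ is a local diffeomorphism, and there is a unique unit field $v$ on $N$ such that $d\pi(v)$ is a positive multiple of $\partial/\partial y_1$. It satisfies
\[
y_j(F(p,t))=y_j(p)\qquad\text{for }j\geq2.
\]
If $dF_{(p,t)}(x,s)=0$ with $t\neq0$, it follows that $x$ is a multiple of $v(p)$. But $h(x,v)=0$ by Lemma \ref{lem:eig}, so $x=0$. Thus $v$ has no focal times.

\medskip

(b) Take $c$ to be an asymptote. The whole vertical geodesic containing $c$ misses $\inte K$, since otherwise the far part of $c$ would lie in $\inte K$. So the open convex set $\pi(\inte K)$ is not all of $\R^n$. We may therefore choose the horizontal coordinates so that $y_1\leq a$ on $K$ for some $a$. The function $y_1$ decreases along the backward rays of the field $v$ just constructed. These rays miss both $\inte K$ and $\{y_1>a\}$, so $v$ is not bifoliating.

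\medskip

(c) If $K$ is noncompact, it contains a ray $c$. The field $v$ constructed above is then bifoliating by (a).

Now let $N$ be compact and $n+1=2m$. For $\kappa=0$, take Tabachnikov's field $w=\ii\nu$ on $N\subset\C^m$. We claim that it has no eigenvalues at all. Let $S=-\onabla\nu$ be the shape operator, and suppose that
\[
-\ii Sx-\lambda x=\mu w,\qquad x\neq0.
\]
The inner product with $\nu$ gives $\langle Sx,w\rangle=0$. The inner product with $Sx$ then gives $\lambda\langle Sx,x\rangle=0$, so $\lambda=0$. Hence $Sx=-\mu\nu$, and since $Sx$ is tangent, $Sx=0$. This contradicts the definiteness of $h$.

For $\kappa\neq0$, realize $M_\kappa$ as a sphere or a sheet of a hyperboloid in $\R^{n+2}$, with last coordinate positive on $K$. Central projection takes $N$ to a compact quadratically convex $N'\subset\C^m$, which carries the field $w$. Write $p=\phi\,(q,1)$ with $q\in N'$ and $\phi>0$. The unit field on $N$ corresponding to the direction of $w$ has the form $v=\alpha(q,1)+\beta(w,0)$ with $\beta>0$. Condition \eqref{eq:eig} says that $dv(x)-\lambda\,dp(x)$ lies in the span of $p$ and $v$, which is the span of $(q,1)$ and $(w,0)$. This amounts to
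\[
\beta\,dw(x)+(\alpha-\lambda\phi)\,dq(x)\in\R w,
\]
which would give an eigenvalue of $w$. So $v$ has no eigenvalues, and Theorem \ref{thm:main} applies.
\end{proof}

Finally, we check the noncompact cases of \cite{GHS}. In the upper half-space of curvature $-1$, a horosphere or an equidistant hypersurface bounds, up to isometry, the convex set $K=\{f\leq a\}$, where $a>0$ and $f=1/y_0$ or $f=y_1/y_0$. The function $f$ is bounded above on sets within bounded distance of $K$, and it satisfies $f''=f$ along unit speed geodesics. A solution of this equation which is bounded above on $[0,\infty)$ is eventually smaller than $a$. So $K$ has no asymptotes.

\section{Outer billiards in complex hyperbolic space}

\begin{proof}[Proof of Theorem \ref{thm:CH}]
Normalize the holomorphic sectional curvature to be $-4$, and let $S=-\onabla\nu$. For $x\in T_pN$ write
\[
x=av+u,\qquad Sx=bv+w,\qquad u,w\perp v,\nu.
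\]
Since $\ii$ is parallel and $\ii v=-\nu$, we have $\onabla_xv=-\ii Sx=b\nu-\ii w$. The Jacobi operator along $\gamma_{v(p)}$ is parallel. It has eigenvalue $-4$ on $\nu$, and $-1$ on the orthogonal complement of $v$ and $\nu$. Thus, up to parallel transport,
\begin{equation}\label{eq:CH}
J_x(t)=av+b\sinh t\cosh t\;\nu+\cosh t\;u-\sinh t\;\ii w.
\end{equation}
If $t\neq0$ and this is a multiple of $v$, then $b=0$ and $u=\tanh t\;\ii w$. Hence
\[
\langle Sx,x\rangle=ab+\langle w,u\rangle=0,
\]
and so $x=0$. There are no focal times, and $v$ is bifoliating by Theorem \ref{thm:convex}(a).

Let $\omega=\langle\ii\,\cdot,\cdot\rangle$. From \eqref{eq:CH} we obtain $\omega(\gamma_{v(p)}'(t),J_x(t))=-b\sinh t\cosh t$ and
\begin{align*}
\omega(J_{x_1}(t),J_{x_2}(t))={}&\cosh^2t\;\omega(u_1,u_2)+\sinh^2t\;\omega(w_1,w_2)\\
&+\sinh t\cosh t\,\big(\langle Sx_1,x_2\rangle-\langle x_1,Sx_2\rangle\big).
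\end{align*}
The last term vanishes because $S$ is symmetric. So the first expression is odd in $t$ and the second is even. This means that $F^*\omega$ is invariant under $g(p,t)=(p,-t)$. Therefore $B=F_+\circ g\circ F_-^{-1}$ preserves $\omega$.
\end{proof}

\section{Tight contact structures and bifoliating vector fields}

We use the following theorem of Gromov and Eliashberg \cite{Gromov,Eliashberg}. Let $(X,\widetilde\omega)$ be a compact symplectic $4$-manifold, and let $\beta$ be a contact form on $\partial X$. If $\beta\wedge d\beta$ gives the boundary orientation, and $\widetilde\omega$ is a positive multiple of $d\beta$ on $\ker\beta$, then $\ker\beta$ is tight.

We will show that $W$ is transverse to a fibration of $N$ by circles. The fibration comes from the splitting of the Grassmannian of $\R^4$ that Gluck and Warner \cite{GW} used for great circle fibrations. Contact structures transverse to circle fibrations are known to be fillable (see \cite{LM}), and we recall the short construction.

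\begin{proof}[Proof of Theorem \ref{thm:tight}]
Take $S^4\subset\R^5$ to be the unit sphere. By Theorem \ref{thm:main}, the operator $A$ of \eqref{eq:A} has no real eigenvalues. So $x,Ax$ is a basis of $W_p$ for each nonzero $x\in W_p$.

\medskip\noindent\emph{The contact condition.} Let $\beta=h(v,\cdot)$, so that $W=\ker\beta$. By the Codazzi equation, for $x,y\in W_p$,
\[
d\beta(x,y)=h(\nabla_xv,y)-h(\nabla_yv,x)=h(Ax,y)-h(x,Ay).
\]
If $d\beta$ vanished on $W_p$, then $A$ would be self-adjoint for the definite form $h$ and would have real eigenvalues. So $\beta$ is a contact form.

\medskip\noindent\emph{A transverse fibration.} Choose a point $o$ in the interior of the convex body bounded by $N$. Denote by a bar the orthogonal projection $\R^5\to o^\perp\cong\R^4$. No great sphere tangent to $N$ contains $o$, so this projection is injective on each space $\R p\oplus T_pN$.

Split $\eta\in\Lambda^2\R^4$ into its self-dual and anti-self-dual parts $\eta^\pm$, so that
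\[
\eta\wedge\eta=\big(|\eta^+|^2-|\eta^-|^2\big)\operatorname{vol}.
\]
The bivector $\bar p\wedge\bar v$ is nonzero and has square zero. Hence there is a smooth function $\mu>0$ on $N$ such that $P=\mu\,\bar p\wedge\bar v$ satisfies $|P^+|=|P^-|=1$.

For $x\in W_p$, the derivative $dv(x)$ in $\R^5$ equals $Ax$ modulo the span of $p$ and $v$. Therefore $dP(x)$ equals $\mu(\bar x\wedge\bar v+\bar p\wedge\overline{Ax})$ plus a multiple of $P$, and
\[
dP(x)\wedge dP(x)=2\mu^2\;\bar x\wedge\bar v\wedge\bar p\wedge\overline{Ax}\neq0\qquad\text{for }x\neq0.
\]
The nonzero vectors of the bundle $W$ form a connected set. So, for a suitable orientation of $\R^4$, we have $|dP^+(x)|>|dP^-(x)|$ for all of them. Thus $\varphi=P^+\colon N\to S^2$ is a submersion whose differential is injective on $W$. Since $N$ is compact and connected and $S^2$ is simply connected, $\varphi$ is a circle bundle. Its fibers are transverse to $W$.

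\medskip\noindent\emph{The filling.} Orient the fibers so that $\beta$ is positive on them. Choose an area form $\omega$ on $S^2$ such that $\varphi^*\omega$ is a positive multiple of $d\beta$ on $W$. Give the oriented circle bundle a principal $S^1$-structure and a connection form $\theta$, with $d\theta=\varphi^*\sigma$. Let $\pi\colon X\to S^2$ be the associated disc bundle, with radial coordinate $r$ and boundary $N$. For small $\varepsilon>0$, the form
\[
\widetilde\omega=\pi^*\omega+\varepsilon\,d(r^2\theta)=\pi^*(\omega+\varepsilon r^2\sigma)+2\varepsilon r\,dr\wedge\theta
\]
is symplectic. It restricts on $N$ to $\varphi^*(\omega+\varepsilon\sigma)$, which is a positive multiple of $d\beta$ on $W$. The boundary orientation is given by $\theta\wedge\varphi^*\omega$. Evaluating on a vector tangent to a fiber and a basis of $W$ shows that it agrees with $\beta\wedge d\beta$. Hence $W$ is tight.
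\end{proof}

\section{Four examples}

The first two examples concern conditions (ii) and (iii) of Theorem \ref{thm:noncompact}.

\begin{example}\label{ex:exp}
\emph{Rays without focal points can cross.} Let
\[
N=\{(s+e^{i\theta},e^s)\mid s\in\C,\ \theta\in\R\}\subset\C^2,\qquad v=(ie^{i\theta},0).
\]
Since $2<2\pi$, the solid tube $\{(s+\zeta,e^s)\mid|\zeta|\leq1\}$ is properly embedded, with boundary $N$. We have
\[
F(s,\theta,t)=\big(s+(1+it)e^{i\theta},\,e^s\big),
\]
which is a local diffeomorphism for $t\neq0$. So (i) holds, and so does (iii), since each line leaves the tube in both directions. However, a point $(z,w)$ with $w\neq0$ lies on infinitely many forward rays, one for each solution of $e^s=w$ with $|z-s|>1$.
\end{example}

\begin{example}\label{ex:cubic}
\emph{The two families of rays can fill opposite sides.} Let $N\subset\R^3$ be the graph of $f(x,y)=xy-x^3/3$, and let $v$ be the normalization of the tangent field $(1,x,y)$. The points
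\[
(X,Y,Z)=(x+t,\ y+tx,\ f(x,y)+ty)
\]
of the tangent lines satisfy $Z-f(X,Y)=t^3/3$. Hence $(X,Y,Z)$ determines $t$, then $x$, then $y$, smoothly away from $N$. So $v$ forward foliates the upper side and $-v$ forward foliates the lower side. Conditions (i) and (ii) hold, but (iii) fails.
\end{example}

The next example shows that embeddedness is needed in Theorem \ref{thm:main}, even for simply connected $N$.

\begin{example}\label{ex:imm}
Let $g\colon\C\to\C$ be smooth with compact support, with $g=0$ near $0$ and $g=2$ near $1$. Choose a smooth function $\rho>|g_{\bar\zeta}|$ which equals $(1+|\zeta|^2)^{-1/2}$ near $0$, near $1$, and for large $|\zeta|$. The map
\[
\Phi(\zeta,z)=(z,\ \zeta z+g(\zeta))
\]
is a local diffeomorphism where $|z+g_\zeta|>|g_{\bar\zeta}|$. Therefore $(\zeta,\theta)\mapsto\Phi(\zeta,-g_\zeta+\rho e^{i\theta})$ is an immersion of $\C\times S^1$. For large $|\zeta|$ it is the parametrization $e^{i\theta}(1,\zeta)/\sqrt{1+|\zeta|^2}$ of the unit sphere, so it extends to an immersion $S^3\to\C^2$.

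The unit field in the direction of $\partial/\partial\theta$ extends as the Hopf field. Up to reparametrization, its rays are
\[
t\mapsto\Phi\big(\zeta,\,-g_\zeta+(\rho+it)e^{i\theta}\big),
\]
so it has no focal times. But the point $(-2,0)=\Phi(0,-2)=\Phi(1,-2)$ lies on two different forward rays.
\end{example}

The last example explains the form of Definition \ref{def}.

\begin{example}\label{ex:def}
For $s\in\R^3$, consider the lines
\[
t\mapsto\Phi(s,t)=\big(s_2-ts_1,\ s_3-ts_2,\ \tfrac12s_1^2-ts_3,\ t\big)
\]
in $\R^4$. Let $Q(y)=y_3+y_2y_4+y_1y_4^2+\frac12y_4^6$. Then $Q\circ\Phi=\frac12(s_1-t^3)^2$, and the solutions of $\Phi(s,t)=y$ are
\[
t=y_4,\qquad s_1=y_4^3\pm\sqrt{2Q(y)},\qquad s_2=y_1+ts_1,\qquad s_3=y_2+ts_2.
\]
So the lines are tangent to the graph $N=\{Q=0\}$ and define a smooth unit field on it. Both families of rays are smooth foliations of $\{Q>0\}$. Yet the billiard map $\Phi(s,t)\mapsto\Phi(s,2s_1^{1/3}-t)$ is not differentiable where $s_1=0$.
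\end{example}

\section{Further comments and questions}

Proposition \ref{prop:glue} assumes only that $F_+$ is locally injective. So for compact $N$, rays that are locally disjoint are globally disjoint and fill the exterior, whatever regularity one demands of the foliation. Also, the proof of part (a) works in any complete simply connected manifold, provided that $F$ is proper on $N\times[0,\infty)$.

The results above decide whether a given field is bifoliating, but we have proved that such fields exist only for particular classes of hypersurfaces.

\begin{question}
Does every compact quadratically convex hypersurface of an even-dimensional Hadamard manifold carry a bifoliating vector field?
\end{question}

By Theorems \ref{thm:convex}(c) and \ref{thm:CH}, the answer is yes in Euclidean space and in the real and complex hyperbolic spaces.

When the ambient space is a round sphere, Corollary \ref{cor:top} gives only a homology sphere.

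\begin{question}
Must a hypersurface of $S^{n+1}$ which carries a bifoliating vector field be diffeomorphic to $S^n$?
\end{question}

Finally, it is asked in \cite{GHS} whether the bifoliating fields on an umbilic hypersurface deformation retract to the geodesic ones. For round spheres in $S^4$, a positive answer would imply tightness. Theorem \ref{thm:tight} establishes this consequence directly, but we have not resolved the retraction question.

\end{document}
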